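\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\eps{{\varepsilon}}

\begin{document}

\title{Random partitions and Markov type\\ of two-dimensional CAT(0) complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every two-dimensional CAT(0) piecewise Euclidean complex with finitely many shapes has padded random partitions at all scales. No local finiteness, group action or rationality of angles is assumed. Consequently these complexes have Markov type $2$ and Hilbert compression exponent $1$.
\end{abstract}

\section{Introduction}

A metric space has finite Nagata dimension if there are $N,C$ such that, for every $r>0$, it has a cover by sets of diameter at most $Cr$ in which every $r$-ball meets at most $N$ sets. Allowing an arbitrary function of $r$ in place of $Cr$ gives finite asymptotic dimension. The problem of establishing such properties under non-positive curvature goes back to Gromov \cite{gromov}. The asymptotic dimension is finite for finite-dimensional CAT(0) cube complexes \cite{wright}. The Nagata dimension is finite for Euclidean buildings \cite{ls} and, by a recent theorem, for CAT(0) complexes made of equilateral triangles \cite{bcgo}. Proper cocompact CAT(0) spaces have the weaker property A \cite{iso}.

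Many analytic consequences of finite Nagata dimension pass through its probabilistic version.

\begin{defi}
Let $\gamma,\delta>0$. A metric space $X$ is $(\gamma,\delta)$-padded if for every finite $F\subset X$ and every $\Delta>0$ there is a random partition of $F$ into sets of diameter at most $\Delta$ such that, for each $x\in F$, the set $F\cap B(x,\gamma\Delta)$ lies in one part with probability at least $\delta$.
\end{defi}

Balls are closed throughout. Spaces of finite Nagata dimension are padded \cite{ns}. Padded spaces have Markov type $2$ \cite{dlp}. This notion, due to Ball \cite{ball}, asks for a constant $M$ such that
$${\mathbb E}\,d(f(Z_n),f(Z_0))^2\leq Mn\,{\mathbb E}\,d(f(Z_1),f(Z_0))^2$$
for all $n$, all finite stationary reversible Markov chains $(Z_n)$, and all maps $f$ from the state space to $X$.

Naor, Peres, Schramm and Sheffield \cite{npss} proved that trees have Markov type $2$, and raised the question for CAT(0) spaces. In general the answer is negative, since CAT(0) spaces built from cones over graphs can contain expanders \cite{kondo}. There are even proper two-dimensional CAT(0) complexes with no coarse embedding in Hilbert space (Fukaya and Matsuka, see the introduction of \cite{bcgo}). These examples leave open the usual setting of geometric group theory, in which the cells have finitely many isometry types, or shapes.

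This article settles that case in dimension two.

\begin{thm}\label{main}
Let $X$ be a CAT(0) piecewise Euclidean complex of dimension at most two with finitely many shapes. Then $X$ is $(\gamma,3/4)$-padded for some $\gamma>0$. If $X$ is simplicial, $\gamma$ depends only on the set of angles of its triangles.
\end{thm}

\begin{cor}\label{metric}
Let $X$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item $X$ has Markov type $2$.
\item There is a Lipschitz map $\Phi$ from $X$ to a Hilbert space with
$$\|\Phi(x)-\Phi(y)\|\geq \frac{d(x,y)}{\log d(x,y)}\qquad\text{whenever } d(x,y)>2.$$
Thus $X$, and every group acting properly and cocompactly on it by isometries, has Hilbert compression exponent $1$.
\item For $0<\beta<1$, $(X,d^\beta)$ has a bi-Lipschitz embedding in a Hilbert space.
\item There is $C$ such that every $1$-Lipschitz map from a finite set $F\subset X$ to a Banach space has a $C$-Lipschitz extension to any metric space containing $F$.
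\end{enumerate}
\end{cor}

To our knowledge, Theorem~\ref{main} and the first three conclusions are new even for universal covers of finite complexes.

The theorem also localizes convolution operators at a linear scale. For $p=2$, Ma, Tiwari and Yu obtain such an estimate under the hypothesis of finite asymptotic Nagata dimension, as the first step of their work on the Baum--Connes conjecture \cite[Lemma 2.1]{mty}.

\begin{cor}\label{conv}
Let a group $G$ act isometrically on $X$ as in Theorem~\ref{main}, fix $z\in X$ and put $|g|=d(z,gz)$. Let $1\leq p<\infty$ and $r>0$. If $f$ is finitely supported in $\{|g|\leq r\}$, then
$$\|f\|_{B(\ell^p(G))}\leq \tfrac43\sup\big\{\|f*\xi\|_p:\ \|\xi\|_p=1,\ \operatorname{supp}\xi\subset\{|g|\leq r/\gamma\}\big\}.$$
\end{cor}

To prove Theorem~\ref{main}, we project a bounded set far towards a base point. The image is a tree. As the projection continues, its branch points travel along the $1$-skeleton, and they cannot collide because the angles of $X$ are bounded below. This singles out at most two directions at each branch point. Moving in these directions sends a whole ball into a tripod, where it can be labelled by a random point.

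We do not prove that $X$ has finite Nagata dimension. The following statement shows that this is not a formal consequence of Theorem~\ref{main}.

\begin{prop}\label{example}
There is a connected graph which is padded and has infinite asymptotic dimension.
\end{prop}

\section{Narrow subsets of spheres}

In this section, we show that radial projection turns connected sets into trees.

After subdivision, $X$ is simplicial. Its triangles are called faces. We use the following standard facts \cite[Chapters I.7, II.1--II.5]{bh}.
\begin{itemize}
\item $X$ is complete. Geodesics $[x,y]$ are unique and vary continuously, local geodesics are geodesics, and the metric is convex.
\item The angles of a geodesic triangle have sum at most $\pi$. The derivative of $d(z,\cdot)$ at $x\neq z$ along $[x,y]$ is $-\cos\angle_x(y,z)$.
\item Every point has a neighbourhood which is a cone over its link. The link is a metric graph with no circle shorter than $2\pi$, and angles are distances in the link truncated at $\pi$.
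\item The number of open cells met by a geodesic is bounded in terms of its length \cite[I.7.28--7.30]{bh}.
\end{itemize}

Only finitely many numbers in $(0,\pi)$ are sums of angles of faces. Hence we can fix $0<\eps<1/100$, depending only on these angles, such that
\begin{equation}\label{gap}
\begin{gathered}
\text{the angle between two distinct directions of the $1$-skeleton}\\
\text{at a point is either $\pi$ or lies in $(20\eps,\pi-20\eps)$.}
\end{gathered}
\end{equation}

Fix a vertex $z$. Put $h=d(z,\cdot)$ and $S_u=\{h=u\}$. For $h(x)\geq u$, let $p_u(x)$ be the point of $[z,x]$ in $S_u$. The map $p_u$ is $1$-Lipschitz, being the nearest point projection to a ball.

For $x$ in an open edge $e$, the {\it slope} at $x$ is the angle in $[0,\pi/2]$ between $[x,z]$ and $e$.

\begin{lem}\label{incoming}
Let $e$ be an open edge. Either the slope vanishes on all of $e$, or there is one face whose interior is entered immediately by $[x,z]$ for every $x\in e$. The slope is continuous on $e$.
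\end{lem}

We call that face {\it incoming} for $e$, and the other faces containing $e$ {\it outgoing}.

\medskip
{\bf Proof. }
If one geodesic $[x,z]$ with $x\in e$ starts along $e$, then all do, since local geodesics are geodesics. Suppose that none does. Let $[x,z]$ start into the open face $f$, and choose $q\in [x,z]\cap f$. For $x'\in e$ close to $x$, the geodesic $[x',z]$ contains a point $q'\in f$ close to $q$. It therefore starts with the straight segment from $x'$ to $q'$. So the face is locally constant on $e$, hence constant, and the slope is continuous.
\qed
\\

Call a set {\it tame} if it lies in a finite subcomplex. The {\it shadow} of $W\subset X$ is $\bigcup_{x\in W}[z,x]$.

\begin{lem}\label{tame}
The shadow of a compact tame set is compact and tame. A compact connected tame subset of a sphere $S_u$ is a finite graph of finite length.
\end{lem}

{\bf Proof. }
Compactness follows from the continuity of geodesics. A geodesic travelling to $z$ has finitely many possibilities for the open cell that follows a given one. This is clear for a face or a vertex, and is Lemma~\ref{incoming} for an edge. Geodesics of bounded length meet boundedly many cells, so the shadow is tame.

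Let $u>0$. Since $h^2$ is strictly convex, $S_u$ meets each edge in at most two points. On a face, $h$ is convex and has no interior local minimum. Thus $S_u$ meets the open face in at most three open arcs, which belong to the boundary of the planar convex set $\{h\leq u\}$. So $S_u$ meets a finite subcomplex in a finite graph of finite length, and the same description holds for compact connected subsets of that graph.
\qed
\\

For distinct $a,b\in X\setminus\{z\}$ put
$$\theta(a,b)=\pi-\angle_a(b,z)-\angle_b(a,z)\geq 0,$$
and put $\theta(a,a)=0$. If $h(a)=h(b)$, both angles are at most $\pi/2$. A subset of a sphere is {\it $\eta$-narrow} if $\theta(a,b)\leq\eta$ for all its points $a,b$.

\begin{lem}\label{theta}
\begin{enumerate}
\item Let $a,a',b\neq z$ and $a\neq a'$. If $\angle_a(a',z)\leq\eta$ and $\angle_{a'}(a,z)\geq\pi-\eta$, then $\theta(a',b)\leq\theta(a,b)+2\eta$. In particular, moving either argument radially towards $z$ does not increase $\theta$.
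\item If $a,b\in S_t$ and $0<s<t$, then $\theta(p_sa,p_sb)\leq 2d(a,b)/(t-s)$.
\end{enumerate}
\end{lem}

{\bf Proof. }
The first statement is immediate if $b\in\{a,a'\}$. Otherwise the angle sum in the triangle $a,a',b$ gives
\begin{align*}
\angle_{a'}(b,z)&\geq\pi-\eta-\angle_{a'}(a,b)\\
&\geq\angle_a(a',b)+\angle_b(a,a')-\eta\geq\angle_a(b,z)+\angle_b(a,a')-2\eta.
\end{align*}
Add the inequality $\angle_b(a',z)\geq\angle_b(a,z)-\angle_b(a,a')$.

For the second, assume $p_sa\neq p_sb$, and let $\alpha,\alpha'\leq\pi/2$ be the angles in the definition of $\theta(p_sa,p_sb)$. The function $D(u)=d(p_ua,p_ub)$ is convex, so its left derivative at $s$ is at most $d(a,b)/(t-s)$. Differentiating the two distances to the midpoint of $[p_sa,p_sb]$ shows that this derivative is at least
$\cos\alpha+\cos\alpha'\geq\frac2\pi(\pi-\alpha-\alpha')$.
\qed

\begin{prop}\label{tree}
Let $Y\subset S_u$ be compact, connected, tame and $\eta$-narrow, with $\eta<\pi/2$. Then $Y$ is a finite tree, possibly a point. Its branch points lie in the $1$-skeleton, and those in open edges have slope at most $\eta/2$.
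\end{prop}

{\bf Proof. }
We use the extension of geodesics in the support of a cycle, as in \cite{bks}.

Suppose that $Y$ contains a circle $c$. Subdivide the faces along its arcs. As $X$ is contractible, $c$ bounds a finite cellular $2$-chain modulo $2$. Let $\Omega$ be its support. At a point of $\Omega\setminus c$, the link of $\Omega$ is a non-zero cycle modulo $2$, so it contains a circle. An open ball of radius $\pi$ in a link of $X$ contains no circle. Hence a geodesic in $\Omega$ ending outside $c$ can be prolonged in $\Omega$. By compactness, every segment in $\Omega$ extends to a geodesic with both ends on $c$.

Take $q$ in an open $2$-cell of $\Omega$, and $q'\in[z,q)$ close to $q$. Extend $[q,q']$ beyond $q$ to $a\in c$, and beyond $q'$ to $b\in c$. Then $[a,q]\cup[q,z]$ is a geodesic. So $\angle_a(b,z)=0$ and $\theta(a,b)\geq\pi/2$, a contradiction. Thus $Y$ is a tree. It cannot branch in an open face, where $S_u$ is a union of disjoint arcs.

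Let $x$ be a branch point in an open edge $e$, with slope $\sigma>0$. If $y$ is close to $x$ in an outgoing face, then $[y,z]$ passes through the incoming face near $x$, and so crosses $e$. Consequently
\begin{equation}\label{mirror}
h(y)=\min_{w\in e}\big(h(w)+d(w,y)\big).
\end{equation}
If $h|_e$ were minimal at $x$, the outgoing faces would contain no germ of $S_u$ at $x$, and the incoming face at most two. So $h|_e$ is not minimal at $x$. In each face, the boundary of $\{h\leq u\}$ then has one germ at $x$ along $e$, leaving at most one germ of $S_u$. Hence $Y$ contains germs in two different outgoing faces.

By (\ref{mirror}) these germs are mirror images across $e$. Choose mirror points $a,b$ on them. The geodesic $[a,b]$ is perpendicular to $e$, while $[a,z]$ and $[b,z]$ cross $e$ at an angle tending to $\sigma$ as $a\to x$. Thus $\theta(a,b)\to2\sigma$, and $2\sigma\leq\eta$.
\qed
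\\

In a tree, $\langle a,b\rangle$ denotes the arc from $a$ to $b$. The {\it median} of three points is the common point of the three arcs between them.

\begin{lem}\label{median}
Let $W$ be compact and tame, and $s=\max_Wh$. Suppose that
$$W_u=p_u(W\cap\{h\geq u\})$$
is a tree for every $u\in[0,s]$. If three points of $W_u$ depend continuously on $u$ in some interval, so does their median.
\end{lem}

{\bf Proof. }
It suffices to show that the arc $A_u=\langle a(u),b(u)\rangle$ between two such points is continuous for the Hausdorff distance. This is clear at $u=0$. Let $u_n\to u>0$, and pass to a subsequence along which $A_{u_n}$ converges in the compact shadow of $W$. The limit $A$ is a connected subset of $W_u$ containing $a(u)$ and $b(u)$, so $A\supset A_u$.

If $A\neq A_u$, then $A\setminus A_u$ is infinite and contains a point $x$ of an open face. By convexity, $h$ is strictly monotone near $x$ along the lines parallel to $[x,z]$. So $h$ and a transverse linear coordinate form a chart at $x$. Take a small closed rectangle $Q$ about $x$ in this chart, disjoint from $A_u$.

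For large $n$, the arc $A_{u_n}$ meets the interior of $Q$ and has its ends outside $Q$. It therefore contains the arc $Q\cap S_{u_n}$. Its two remaining parts avoid the interior of $Q$, and join $a(u_n)$ and $b(u_n)$ to the two different ends of $Q\cap S_{u_n}$. Subsequential limits of these parts, together with $A_u$, connect the ends of the arc $Q\cap S_u\subset W_u$ without meeting its interior. This is impossible in the tree $W_u$.
\qed

\section{Tracks and cores}

In this section, we select points in narrow trees in such a way that the selections from nearby trees lie on one tripod.

\begin{defi}
An $\eta$-track is a continuous path $c$ from an interval $[u_0,u_1]$ to the $1$-skeleton, with $h(c(u))=u$, whose points in open edges have slope at most $\eta$.
\end{defi}

A track is injective, so it is a finite concatenation of segments of edges. Along it, $h$ changes at rate at least $\cos\eta$ per unit length. Therefore, at any of its points $x\neq z$, the descending direction makes an angle at most $\eta$ with $[x,z]$, and the ascending direction an angle at least $\pi-\eta$.

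By (\ref{gap}), it follows that an $\eps$-track is a local geodesic, hence a geodesic. It also follows that at any point there is at most one direction in which an $\eps$-track can descend. So every point $m$ is the top of a unique maximal $\eps$-track $\ell_m$, a compact geodesic segment. We put $\ell_m=\{m\}$ if no $\eps$-track descends from $m$.

\begin{lem}\label{collision}
Let $c,c'$ be $3\eps$-tracks on $[u_0,u_1]$ with $\theta(c(u),c'(u))\leq5\eps$ for $u>u_0$. If $c(u_1)\neq c'(u_1)$, then $c(u)\neq c'(u)$ for all $u$.
\end{lem}

{\bf Proof. }
Otherwise let $v$ be their highest common point. For $u$ slightly above $h(v)$, the segments $[v,c(u)]$ and $[v,c'(u)]$ leave $v$ in distinct directions of the $1$-skeleton. In the triangle $v,c(u),c'(u)$, the last two angles have sum at least $\pi-5\eps-6\eps$. So the angle at $v$ is at most $11\eps$, contrary to (\ref{gap}).
\qed
\\

For distinct points $m,b$ of the same sphere, say that $m$ {\it overtakes} $b$ if $\ell_m$ meets $[z,b]$. This relation does not depend on any tree containing the two points.

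In the next three statements, $Y\subset S_s$ is a compact tame $\eps$-narrow tree.

\begin{lem}\label{three}
If $b_1,b_2,b_3$ lie in three different components of $Y\setminus\{m\}$, then $m$ overtakes one of them.
\end{lem}

{\bf Proof. }
By Lemmas~\ref{tame} and~\ref{theta} and Proposition~\ref{tree}, each $p_uY$ is an $\eps$-narrow tree. By Lemma~\ref{median}, the median $m(u)$ of the points $p_ub_i$ is continuous. Let $u_0$ be the largest $u\in[0,s]$ for which $m(u)$ is one of these three points. It exists because $u=0$ qualifies, and $u_0<s$.

For $u>u_0$, the point $m(u)$ is a branch point of $p_uY$. By Proposition~\ref{tree}, $m(\cdot)$ is an $\eps$-track on $[u_0,s]$. Hence $m(u_0)$ lies on $\ell_m$ and on one of the $[z,b_i]$.
\qed

\begin{lem}\label{asym}
Two points of $Y$ cannot overtake each other.
\end{lem}

{\bf Proof. }
Suppose that $m,m'$ do. Put $W=Y\cup\ell_m\cup\ell_{m'}$. Two applications of Lemma~\ref{theta} give $\theta\leq5\eps$ on $W\setminus\{z\}$. The sets $W_u$ of Lemma~\ref{median} are connected, so they are $5\eps$-narrow trees. Arcs and medians are taken in these trees.

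Let $c(u),c'(u)$ be the points of $\ell_m,\ell_{m'}$ at height $u$, and put $a(u)=p_um$, $a'(u)=p_um'$. Let $u_1$ be the largest height with $c(u_1)=a'(u_1)$, and $u_1'$ the largest with $c'(u_1')=a(u_1')$. We claim that
\begin{equation}\label{between}
c(u)\in\langle a(u),a'(u)\rangle\qquad\text{for }u_1\leq u\leq s.
\end{equation}

Let $k(u)$ be the median of $a(u),a'(u),c(u)$. The claim says that $k=c$, which holds at $u_1$. If it fails, there are $u_1\leq u_0<u_2\leq s$ with $k(u_0)=c(u_0)$ and $k\neq c$ on $(u_0,u_2]$.

First, $k\neq a'$ on $(u_0,u_2]$. Indeed, if $k(u)=a'(u)$, then
$$a'(u)\in\langle a(u),c(u)\rangle\subset p_u\big(c([u,s])\big),$$
so $a'(u)=p_uc(v)$ for some $v\geq u$. Then $c(u_1)=a'(u_1)$ lies on $[z,c(v)]$. As $c$ is a geodesic, $c([u_1,v])\subset[z,c(v)]$. This gives $c(u)=p_uc(v)=k(u)$, which is excluded.

Second, $k(u_0)\neq a(u_0)$. Otherwise $c(u_0)\in[z,m]$, so the geodesic $c$ coincides with $a$ on $[u_0,s]$, and $k=c$ there.

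Thus for $u$ slightly above $u_0$, the median $k(u)$ differs from all three points and is a branch point of $W_u$. By Proposition~\ref{tree}, $k$ is a $3\eps$-track on a short interval starting at $u_0$. It meets $c$ at $u_0$ and not above. This contradicts Lemma~\ref{collision} and proves (\ref{between}).

The same claim holds for $c'$ on $[u_1',s]$. By symmetry assume $u_1\geq u_1'$. On $[u_1,s]$, both $c(u)$ and $c'(u)$ lie on $\langle a(u),a'(u)\rangle$, and they are distinct by Lemma~\ref{collision}. The one nearer to $a(u)$ along this arc is the median of $a(u),c(u),c'(u)$. It is $c(u)$ at $u=s$, so by continuity it is $c(u)$ throughout. This is absurd at $u_1$, where $c(u_1)=a'(u_1)$ is the far end of the arc.
\qed
\\

A {\it branch} of $Y$ at $m\in Y$ is a component of $Y\setminus\{m\}$. It is {\it swept} if $m$ overtakes all its points. A {\it core point} of $Y$ is a point that lies in no swept branch.

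\begin{prop}\label{core}
At each point of $Y$, all but at most two branches are swept. Moreover $Y$ has a core point.
\end{prop}

{\bf Proof. }
The first statement is Lemma~\ref{three}. There are finitely many swept branches, since they are based at points of the $1$-skeleton. Let $C,C'$ be swept branches at $m,m'$. Their complements in $Y$ are subtrees containing $m,m'$ respectively. If these were disjoint, we would have $m\in C'$ and $m'\in C$, contrary to Lemma~\ref{asym}. Finitely many pairwise intersecting subtrees have a common point, and such a point is a core point.
\qed
\\

Put $L=20/\eps$, and write $|J|$ for the length of a finite tree $J$.

\begin{prop}\label{step}
Let $R>0$, $s=t-LR>0$, and let $F\subset S_t$ be finite. There are a map $e:F\to S_s$ and finite trees $J(x,k)\subset S_s$, for $x\in F$ and $0\leq k\leq R$, such that:
\begin{enumerate}
\item $e(y)\in J(x,k)$ whenever $d(x,y)\leq k$;
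\item $J(y,k)\subset J(x,k')$ whenever $d(x,y)+k\leq k'\leq R$;
\item $|J(x,k)|\leq8R$ and $J(x,k)\subset B(x,(L+2)R)$.
\end{enumerate}
\end{prop}

{\bf Proof. }
For $x\in F$ and $0\leq k\leq4R$, put
$$Y(x,k)=p_s\Big(\bigcup\big\{[y,y']:\ y,y'\in F\cap B(x,k)\big\}\Big).$$
The union is connected and lies in $B(x,4R)$. Its projection to $S_{t-4R}$ has diameter at most $8R$. Since $16/(L-4)\leq\eps$, Lemma~\ref{theta} and Proposition~\ref{tree} show that $Y(x,k)$ is a compact tame $\eps$-narrow tree.

For each $y\in F$ choose a core point $a(y)$ of $Y(y,3R)$. Let $e(y)$ be the point of the subtree $Y(y,R)$ nearest to $a(y)$ along the tree. For $k\leq R$, let $J(x,k)$ be the subtree of $Y(x,2R)$ spanned by the points $e(y)$ with $d(x,y)\leq k$.

The first property and the inclusion in the third are clear. The second holds because both spans can be computed in $Y(x,4R)$. It remains to bound the length.

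Fix $x$, and put $Z=Y(x,2R)$ and $Y=Y(x,4R)$. For $y\in F\cap B(x,R)$ we have
$$p_sx\in Y(y,R)\subset Z\subset Y(y,3R)\subset Y.$$
Let $g(y)$ be the point of $Z$ nearest to $a(y)$ along $Y$.

Suppose that $g(y_1),g(y_2),g(y_3)$ lie in three different branches of $Y$ at a point $m$. Then $m\in Z$, and $a(y_i)$ lies in the same branch as $g(y_i)$. By Proposition~\ref{core} one of these branches is swept, say the first. Since $m\in Y(y_1,3R)$, its intersection with $Y(y_1,3R)$ is a swept branch of that tree. It contains the core point $a(y_1)$, a contradiction.

Hence all the $g(y)$ lie on one arc $\langle g_1,g_2\rangle\subset Z$. The arc from $a(y)$ to $p_sx$ passes first through $g(y)$ and then through $e(y)$. Therefore
$$J(x,R)\subset\langle p_sx,g_1\rangle\cup\langle p_sx,g_2\rangle.$$
Since $p_s$ is $1$-Lipschitz, every point of $Z$ is joined to $p_sx$ by a path in $Z$ of length at most $4R$. So $|J(x,R)|\leq8R$.
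\qed

\section{Random partitions}

In this section, we prove the statements of the introduction.

We label a point by the first term of a random sequence that falls in its tree $J$, in the spirit of \cite{ckr}. When the tree is too short for this to be stable, we apply $e$ and start again at a smaller scale.

\medskip
{\bf Proof of Theorem~\ref{main}. }
Let $F\subset X$ be finite and $\Delta>0$. Put
$$R=\frac{\Delta}{7L},\qquad\rho=\frac R{1000}=\gamma\Delta,\qquad\text{where }\gamma=\frac{\eps}{140000}.$$
Choose $\tau$ uniformly in $\{0,\rho,\dots,999\rho\}$, and cut $F$ by the annuli $\{t\leq h<t+R\}$, $t\in\tau+R\Z$. A given $\rho$-ball meets two annuli with probability at most $0.002$. If $t\leq3LR$, the annulus has diameter at most $\Delta$, and we keep its intersection with $F$ as one part. Now fix $\tau$ and an annulus with $t>3LR$.

\medskip
{\it The labels.} For $j\geq0$ put
$$R_j=2^{-j}R,\qquad\rho_j=4^{-j}\rho,\qquad t_0=t,\qquad t_{j+1}=t_j-LR_j>0.$$
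Let $F_0$ be the image under $p_t$ of the points of $F$ in the annulus. Inductively, apply Proposition~\ref{step} to $F_j\subset S_{t_j}$ at scale $R_j$. This gives $e_j$ and $J_j$, and we set $F_{j+1}=e_j(F_j)$. Each $y\in F$ in the annulus thus has a sequence $y_0=p_ty$, $y_{j+1}=e_j(y_j)$. These choices involve no further randomness.

Independently for each $j$, choose $k_j$ uniformly in $[R_j/4,R_j/2]$. Choose also an independent infinite sequence of points, distributed according to the normalized length measure on $\bigcup_{w\in F_j}J_j(w,R_j)$. If this set has length zero, the sequence will not be needed.

Say that $y$ stops at the first $j$ for which $|J_j(y_j,k_j)|>\rho_{j+1}$. Its label is then the first point of the $j$-th sequence that lies in $J_j(y_j,k_j)$, which exists almost surely. If $y$ never stops, its label is $\lim_j y_j$. This limit exists because $d(y_j,y_{j+1})\leq(L+2)R_j$.

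In both cases the label is within $R+2(L+2)R\leq\Delta/2$ of $y$. So the partition by labels has parts of diameter at most $\Delta$.

\medskip
{\it The padding.} Fix $x\in F$ in the annulus, and put
$$J_j^\pm=J_j(x_j,k_j\pm\rho_j).$$
Let $E_j$ be the event that one of the following holds:
\begin{itemize}
\item[(a)] $|J_j^+|\leq\rho_{j+1}$;
\item[(b)] $|J_j^-|>\rho_{j+1}$, and the first point of the $j$-th sequence in $J_j^+$ lies in $J_j^-$.
\end{itemize}

Suppose that all the $E_j$ hold, and let $y\in F\cap B(x,\rho)$ lie in the annulus. Assume that neither $x$ nor $y$ has stopped before $j$, and that $d(x_j,y_j)\leq\rho_j$. This is true for $j=0$. Both $J_j(x_j,k_j)$ and $J_j(y_j,k_j)$ then contain $J_j^-$ and are contained in $J_j^+$.

In case (b), both points stop and receive the same label. In case (a), neither stops, and $x_{j+1},y_{j+1}\in J_j^+$ gives $d(x_{j+1},y_{j+1})\leq\rho_{j+1}$. If (a) holds for ever, the two limits agree. So $x$ and $y$ always have the same label.

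It remains to estimate the probability of $E_j$. On $[0,R_j]$ define $\phi(k)=|J_j(x_j,k)|$ and
$$\psi(k)=\begin{cases}0&\text{if }\phi(k)\leq\rho_{j+1},\\ 1+\log\big(\phi(k)/\rho_{j+1}\big)&\text{otherwise.}\end{cases}$$
The function $\psi$ is non-decreasing, and
$$0\leq\psi\leq1+\log(8R_j/\rho_{j+1})=1+\log(32000\cdot2^j)\leq12+j.$$
Given $k_j$, the probability that $E_j$ fails is
\begin{itemize}
\item $0$ if $|J_j^+|\leq\rho_{j+1}$,
\item $1$ if $|J_j^-|\leq\rho_{j+1}<|J_j^+|$,
\item $1-|J_j^-|/|J_j^+|\leq\log(|J_j^+|/|J_j^-|)$ otherwise.
\end{itemize}
In each case it is at most $\psi(k_j+\rho_j)-\psi(k_j-\rho_j)$. Hence $E_j$ fails with probability at most
$$\frac4{R_j}\int_{R_j/4}^{R_j/2}\big(\psi(k+\rho_j)-\psi(k-\rho_j)\big)\,dk\leq\frac{8\rho_j}{R_j}(12+j)=0.008\cdot2^{-j}(12+j).$$
These bounds have sum $0.208$. With the cut into annuli, $F\cap B(x,\rho)$ is split with probability at most $0.21<1/4$.
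\qed
\\

{\bf Proof of Corollary~\ref{metric}. }
The deductions are standard, and follow \cite{rao,assouad}.

Given $F$ and $\Delta$, let $P(x)$ be the part containing $x$, and give the parts independent random signs $\sigma$. Consider
$$f_\Delta(x)=\sigma(P(x))\min\{\Delta,\ d(x,F\setminus P(x))\}$$
as an element of $L^2$ of the probability space. The map $f_\Delta$ is $2$-Lipschitz, and $\|f_\Delta(x)\|\leq\Delta$. If $d(x,y)>\Delta$, the two points lie in different parts, so
$$\|f_\Delta(x)-f_\Delta(y)\|\geq\|f_\Delta(x)\|\geq\gamma\Delta/2.$$
An ultraproduct over the finite subsets $F$ gives a Hilbert space valued map with the same three properties on all of $X$.

Ding, Lee and Peres \cite{dlp} proved that $X$ has Markov type $2$ if there are $c>0$ and $1$-Lipschitz maps $\varphi_r$ to Hilbert space, for all $r>0$, such that $d(x,y)\geq r$ implies $\|\varphi_r(x)-\varphi_r(y)\|\geq cr$. Taking $\varphi_r=\frac12f_{r/2}$ gives the first statement.

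The second and third are given by a multiple of the first map below, and by the second map:
$$\bigoplus_{j\geq1}\frac1j\big(f_{2^j}-f_{2^j}(z)\big),\qquad\bigoplus_{j\in\Z}2^{(\beta-1)j}\big(f_{2^j}-f_{2^j}(z)\big).$$
For the upper bounds use $\|f_{2^j}(x)-f_{2^j}(y)\|\leq2\min\{d(x,y),2^j\}$. For the lower bounds keep the term with $2^j<d(x,y)\leq2^{j+1}$.

Finally, Lee and Naor \cite{ln} proved that a $1$-Lipschitz map from a finite $(\gamma,\delta)$-padded space to a Banach space extends to any larger metric space, with a Lipschitz constant depending only on $\gamma$ and $\delta$. This is the fourth statement.
\qed
\\

{\bf Proof of Corollary~\ref{conv}. }
We adapt the sparsification argument of \cite{ctwy}. Let $M$ be the supremum in the statement, and let $\xi$ be finitely supported. Map $G$ to $X$ by $x\mapsto x^{-1}z$, so that $x$ and $gx$ go to points at distance $|g|$. Let $F$ be the image of $\operatorname{supp}\xi\cup(\operatorname{supp}f\cdot\operatorname{supp}\xi)$. Take a random partition of $F$ with $\Delta=r/\gamma$.

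Call $x\in\operatorname{supp}\xi$ padded if the $r$-ball in $F$ about its image lies in one part, and let $q(x)\geq3/4$ be the probability of this. Put $\xi'(x)=\xi(x)/q(x)$ at padded points and $\xi'=0$ elsewhere. Then ${\mathbb E}\,\xi'=\xi$ and $\|\xi'\|_p\leq\frac43\|\xi\|_p$.

Split $\xi'=\sum_A\xi_A$ according to the parts. The functions $f*\xi_A$ have disjoint supports. Each $\xi_A$ has a right translate supported in $\{|g|\leq\Delta\}$, so $\|f*\xi_A\|_p\leq M\|\xi_A\|_p$. Thus $\|f*\xi'\|_p\leq\frac43M\|\xi\|_p$, and we take expectations.
\qed
\\

{\bf Proof of Proposition~\ref{example}. }
The example is assembled from the shift graphs of Erd\H{o}s and Hajnal \cite{eh}. The vertices are the finite subsets of $\N$. A non-empty set is joined to the sets obtained by deleting its smallest or its largest element.

Suppose that the asymptotic dimension is finite. By the usual coloured form of the definition, the vertices have a finite colouring in which monochromatic chains with steps at most $2$ have uniformly bounded diameter. For any $k$, Ramsey's theorem gives $n_1<\dots<n_{2k}$ all of whose $k$-element subsets have the same colour. The sets $\{n_{i+1},\dots,n_{i+k}\}$, $0\leq i\leq k$, form such a chain. Its ends are disjoint, so its diameter is at least $2k$, a contradiction.

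We now show that the graph is $(1/48,1/18)$-padded. For $\Delta<48$ use singletons. Otherwise put $r=\lfloor\Delta/48\rfloor$. Choose $n$ uniformly in $\{20r,24r\}$, and give the integers independent uniform weights in $[0,1]$.

The sets of size at most $n$ form one part. For a larger set $x$, let $a$ be its lightest element among positions $2r+1,\dots,6r$ from the left, and define $b$ in the same way from the right. Label $x$ by $x\cap[a,b]$, and partition by labels. Each set is within $12r$ of its label, so all parts have diameter at most $48r$.

Fix $x$. With probability at least $1/2$, either $|x|\leq n-r$ or $|x|>n+r$. In the first case $B(x,r)$ lies in one part. In the second, the elements of $x$ other than the first $r$ and the last $r$ form a consecutive block in every $y\in B(x,r)$, with positions shifted by at most $r$. Suppose that, from each end of $x$, the lightest element among positions $r+1,\dots,7r$ is in one of the positions $3r+1,\dots,5r$. Then all these $y$ have the same label. This event has probability $1/9$.
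\qed

\section{Open problems}

We end with three questions that the argument leaves open.

\begin{enumerate}
\item Does a complex as in Theorem~\ref{main} have Nagata dimension at most $2$? Proposition~\ref{step} is deterministic, but we do not know how to replace the random labels by deterministic ones.
\item Does Theorem~\ref{main} hold in every finite dimension? Narrow subsets of spheres are then no longer trees.
\item Does every proper cocompact CAT(0) space have Markov type $2$?
\end{enumerate}

\end{document}
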